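\documentclass[a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-similar water waves from a corner]{Self-Similar Water Waves from a Corner in the Absence of Surface Tension}
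\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-dimensional ideal fluid with a free surface and no surface tension initially fills a wedge and has a power-law velocity. For all such data close to the hydrostatic state, including the wedge at rest with any angle close to $\pi$, we construct a self-similar solution which satisfies the strict Taylor sign condition. The corner disappears instantly, but the surface does not become smooth: infinitely many waves accumulate at one particle, and we determine their amplitude and phase to leading order. For almost flat wedges, this answers an existence question raised by Liu and Pego.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

A corner on the surface of a fluid has no length scale of its own, so the first instants of its evolution should be described by a self-similar flow. We construct such flows for the two-dimensional water wave equations without surface tension,
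\begin{equation}\label{WW}\tag{WW}
\begin{cases}
\partial_t v+v\cdot\nabla v+\nabla p=0,\quad \operatorname{div}v=\operatorname{curl}v=0\quad\text{in }\Omega(t),\\
p=0\ \text{ on }\partial\Omega(t),\qquad \partial\Omega(t)\text{ is transported by }v.
\end{cases}
\end{equation}
Points of the plane are written $\xi\in\C$, so that $\bar v$ is holomorphic. Omitting gravity is no restriction: translating a solution by $\frac12\mathbf g t^2$ produces a solution in the uniform field $\mathbf g$ with the same initial data.

The scale-invariant initial data are wedges with a power-law velocity,
\begin{equation}\label{data}
\Omega(0)=\{|\arg\xi|<\Theta/2\},\qquad \overline{v(0,\xi)}=\delta\,\xi^{\alpha-1},\qquad \delta\in\C .
\end{equation}
Since the domain is unbounded, one must also specify the pressure at infinity. The function $p+\frac12|v|^2$ is harmonic. Thus, if $\delta\ne0$, the pressure which has the homogeneity of the data and vanishes on the sides of the wedge is
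\[
\frac{|\delta|^2}{2}\left(\frac{\Re \xi^{2\alpha-2}}{\cos((\alpha-1)\Theta)}-|\xi|^{2\alpha-2}\right).
\]
For $(\Theta,\alpha)$ near $(\pi,\frac32)$, it is positive exactly when $(\alpha-1)\Theta<\frac\pi2$. In that case a rescaling of time gives $|\delta|^2=2\cos((\alpha-1)\Theta)$. We therefore use $(\Theta,\delta)$ as parameters and set
\begin{equation}\label{param}
\alpha=1+\frac1\Theta\arccos\frac{|\delta|^2}{2},\qquad \lambda=\frac1{2-\alpha},\qquad
p_0(\xi)=\Re\xi^{2\alpha-2}-\frac{|\delta|^2}{2}|\xi|^{2\alpha-2}.
\end{equation}
The value $\delta=0$ is now allowed. It describes a wedge released from rest, with the positive harmonic pressure $\Re\xi^{\pi/\Theta}$. The choice $(\Theta,\delta)=(\pi,0)$ is still water with hydrostatic pressure, seen from a falling frame. A self-similar solution with these data has the form
\begin{equation}\label{ss}
\Omega(t)=t^\lambda\Omega,\qquad \overline{v(t,\xi)}=t^{\lambda-1}U(\xi/t^\lambda),\qquad p(t,\xi)=t^{2\lambda-2}P(\xi/t^\lambda).
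\end{equation}

\subsection{Previous works}

The Cauchy theory for smooth surfaces rests on the Taylor sign condition $-\partial_np>0$ \cite{Wu97}. For surfaces with corners, the known results are of the following kinds.

\begin{itemize}
\item \textbf{Persistent corners.} The extreme Stokes wave has a steady corner of angle $2\pi/3$ \cite{AFT}. Kinsey and Wu \cite{KW} and Wu \cite{Wu19} developed a Cauchy theory which admits crests of angle less than $\pi/2$, and Agrawal \cite{Ag} proved that these crests are rigid. C\'ordoba, Enciso and Grubic \cite{CEG} obtained corners whose angle changes with time. Wu \cite{Wu12} constructed self-similar solutions with $\lambda=1$, which have an acute crest at every positive time.

\item \textbf{Explicit and asymptotic solutions.} Zubarev and Karabut \cite{ZK} found exact flows which form singularities. Their pressure gradient vanishes on the surface and their pressure is negative (see the discussion in \cite{LP21}). Self-similar inner problems arise formally in dam-break flows \cite{KY}. In the linearized wavemaker problem, waves of vanishing wavelength accumulate at the contact point \cite{Ro,JSM}.

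\item \textbf{The question of Liu and Pego.} The computations in \cite{LP19,LP21} suggest that a two-parameter family of smooth self-similar flows emerges from wedges with power-law velocity. In \cite[Section 2]{LP21}, Liu and Pego pose the problem of proving that such solutions exist, or else that other instabilities occur on scales which their computations do not resolve.

\item \textbf{Surface tension.} Carballeira, Castro-L\'opez, Garc\'ia-Ju\'arez, G\'omez-Serrano and Pasquariello \cite{CCGGP} recently constructed self-similar capillary waves from a wedge of angle close to $\pi$. There $\lambda=\frac23$, the profile is smooth, and its oscillations lie at infinity. Their a priori bounds use the surface energy, which is absent from \eqref{WW}.
\end{itemize}

To our knowledge, no solution of \eqref{WW} was known in which a corner disappears and the strict Taylor sign condition holds.

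\subsection{Main results}

Throughout the paper,
\[
\eps:=|\Theta-\pi|+|\delta|.
\]

\begin{theorem}[Self-similar solutions from a wedge]\label{main}
There is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ and let $\alpha,\lambda,p_0$ be given by \eqref{param}. Then there exist a domain $\Omega$, a point $Z_0\in\partial\Omega$ and functions $U,P\in C(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\{Z_0\})$ such that \eqref{ss} solves \eqref{WW} for $t>0$. Moreover:
\begin{enumerate}
\item[(i)] $\partial\Omega$ is the graph, over the imaginary axis, of a $C^{1,1/5}_{loc}$ function with slope $O(\eps)$. It is smooth away from $Z_0$, and $t^\lambda Z_0$ is a particle trajectory.
\item[(ii)] $P>0$ in $\Omega$, and $-\partial_nP$ has a positive lower bound on each bounded subset of $\partial\Omega\setminus\{Z_0\}$.
\item[(iii)] $\arg Z\to\pm\Theta/2$ along the two ends of $\partial\Omega$ and, as $|Z|\to\infty$ in $\overline\Omega$,
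\[
U(Z)=\delta Z^{\alpha-1}+o(|Z|^{\alpha-1}),\qquad P(Z)=p_0(Z)+o(|Z|^{2\alpha-2}).
\]
Hence the surface, velocity and pressure converge locally uniformly to \eqref{data} and $p_0$ as $t\to0^+$.
\item[(iv)] If $\delta\in\R$, the flow is symmetric about the real axis.
\end{enumerate}
\end{theorem}

\begin{theorem}[Asymptotics at the distinguished particle]\label{asym}
For the solution of Theorem \ref{main}, consider the branch of $\partial\Omega\setminus\{Z_0\}$ on which $\arg Z\to\pm\Theta/2$. Let $\vartheta_\pm(r)$ be the angle between its tangent at distance $r$ from $Z_0$ and the tangent at $Z_0$. Then, as $r\to0$,
\[
\vartheta_\pm(r)=A_\pm\, r^\gamma\sin\psi_\pm(r)+O(r^{3/5}),\qquad \psi_\pm(r)=\frac kr+O(r^{-1/5}),
\]
where the functions $\psi_\pm$ are continuous and
\[
\gamma=\frac12+O(\eps),\qquad k=\frac14+O(\eps),\qquad A_\pm=\left|\delta\mp\frac{2i}{\sqrt\pi}(\Theta-\pi)\right|+O(\eps^2).
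\]
In particular $A_++A_-\gtrsim\eps$. The surface has unbounded curvature and infinitely many inflection points near $Z_0$, and it is not of class $C^{1,\sigma}$ for any $\sigma>\gamma/2$.
\end{theorem}

The case $\delta=0$ reads as follows.

\begin{cor}[A wedge released from rest]
Let $0<|\Theta-\pi|\le\eps_0$. A wedge of angle $\Theta$ at rest, with or without gravity, has an evolution with positive pressure whose surface is $C^1$ for all $t>0$. In the falling frame it is self-similar, with length scale $t^{2\Theta/(2\Theta-\pi)}$.
\end{cor}

\begin{remark}
After undoing the rescaling of time, Theorem \ref{main} covers every $(\Theta,\alpha)$ near $(\pi,\frac32)$ with $(\alpha-1)\Theta<\frac\pi2$ and every amplitude $\delta\neq0$. This is an open part of the two-parameter family of data considered by Liu and Pego. Self-similar flows do exist there, but those we obtain are not smooth. Reversing time, a $C^{1,1/5}$ surface forms a corner in finite time. These solutions have infinite energy, and we claim neither uniqueness nor blow-up from smooth data.
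\end{remark}

\subsection{Overview of the method}

\subsubsection{The profile equations}
Let $\C_-$ be the lower half-plane. Up to a final rotation and dilation, we look for
\begin{equation}\label{conf}
\Omega=Z_0+z(\C_-),\qquad U(Z_0+z(x))=\lambda\bar Z_0+u(x),\qquad Z_0=\frac{ig}{\lambda(\lambda-1)},
\end{equation}
where $g>0$ and $z,u$ are holomorphic with $z(0)=u(0)=0$. By Bernoulli's law, \eqref{ss} solves the interior equations when $P=-\Re[(2\lambda-1)\int U\,dZ-\lambda ZU]-\frac12|U|^2$. We fix the constant of integration by $P(Z_0)=0$. As a function of $x$,
\begin{equation}\label{bern}
P=-\Re\cP-\tfrac12|u|^2,\qquad \cP=-igz+(2\lambda-1)\int_0^xuz'-\lambda zu .
\end{equation}
The boundary conditions say that $\bar U-\lambda Z$ is tangent to $\partial\Omega$ and that $P$ is constant along $\partial\Omega$. That is,
\begin{equation}\label{prof}
\Im\frac{\lambda z-\bar u}{z'}=0,\qquad \Re\Big[(\lambda z-\bar u)u'-\big((\lambda-1)u-ig\big)z'\Big]=0\qquad\text{on }\R\setminus\{0\}.
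\end{equation}
The flat solution is $z=x$, $u=0$.

\subsubsection{The main steps}
\begin{itemize}
\item The system \eqref{prof} degenerates at $x=0$, where the linearized slope oscillates like $|x|^{1/2}e^{i/x}$. In the variable $s=1/x$ this is a wave which decays like $|s|^{-1/2}$, so neither quadratic nor cubic terms are perturbative. We treat the profile equation as a modified scattering problem, in which the resonant cubic term is absorbed by a phase. For semilinear dispersive equations, this technique was developed in frequency space in \cite{CCV,CPS}. Here we work in the conformal variable.

\item We solve the kinematic condition by a Cauchy integral. The substitution $a=Ve^{-V}$, where $V$ is an affine function of $u/x$, then reduces the principal part of the dynamic condition to
\[
x^2a'+i(1+|a|^2)a=0 .
\]
The underlying fact, that the quadratic terms in the steady Bernoulli condition can be collected into a holomorphic expression, goes back to Davies \cite{Da}.

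\item The decay exponent $\gamma$ depends on the solution. The nonlinear phase diverges logarithmically if $\gamma=\frac12$ and like a power if $\gamma<\frac12$, so we do not prescribe it. Instead, we keep $|a|^2$ as a real potential in the linear operator and apply the Schauder--Tychonoff theorem. The space in which we do so only requires the decay $|x|^{2/5}$, together with a better bound for $x^2a'+ia$.

\item For $\delta\ne0$, the pressure has the homogeneity of the data if $2\pi g=\int_\R|u/x|^2dx$. This relation is part of the fixed-point problem. The integral barely converges, which is how a small velocity sustains a pressure gradient of order one.
\end{itemize}

\subsection{Future perspectives}
Uniqueness, localization to finite energy and angles far from $\pi$ remain open. A formal computation of the quadratic terms, which is not used below, gives $\gamma=\frac12-\frac4\pi(\Theta-\pi)+O(\eps^2)$. It suggests that the oscillations decay faster for sharper wedges, and could then be hard to detect numerically.

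\bigskip\noindent\textbf{Organization of the paper.}
Theorems \ref{main} and \ref{asym} are proved in Sections \ref{sec:fix} and \ref{sec:asym}, taking for granted the nonlinear estimates of Theorem \ref{NL}. Section \ref{sec:cauchy} contains the bounds we need for Cauchy integrals, and Section \ref{sec:NL} proves Theorem \ref{NL}.

\bigskip\noindent\textbf{Notation.}
We set
\[
\nu=\Theta/\pi,\qquad \mu=(\alpha-1)\nu,\qquad\text{so that}\quad \cos\pi\mu=\tfrac12|\delta|^2,\quad \tfrac9{20}\le\mu\le\tfrac12 .
\]
Let $I_0=\{0<|x|\le1\}$ and $I_\infty=\{|x|\ge1\}$ in $\R$. Fix an even $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. Write
\[
D=x^2\partial_x=-\partial_s,\qquad Jf(x)=\int_0^xf(y)\frac{dy}y,\qquad \|f\|_{L^j_\sigma(I)}=\big\||x|^{-\sigma}f\big\|_{L^j(I,dx/|x|)}\quad(j=2,\infty).
\]
In $\int_x^{\pm\infty}$, the sign is that of $x$. We say that $f=O(M)$ in a normed space if its norm there is $\lesssim M$.

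Two inequalities will be used constantly; both are immediate in the variable $\log|x|$. The first is Sobolev's, $\|f\|_{L^\infty_\sigma}\lesssim\|(f,xf')\|_{L^2_\sigma}$. The second is Hardy's: the operators
\[
f\mapsto|x|^{\sigma'}\int_0^x|y|^{-\sigma'}f\frac{dy}y\quad(\sigma'<\sigma),\qquad f\mapsto|x|^{\sigma'}\int_x^{\pm\infty}|y|^{-\sigma'}f\frac{dy}y\quad(\sigma'>\sigma)
\]
are bounded from $L^2_\sigma$ to $L^2_\sigma\cap L^\infty_\sigma$.

Finally, for $x\in\C_-$, and for $x\in\R$ by taking boundary values, let
\begin{equation}\label{cauchy}
\cC f(x)=\frac1{\pi i}\int_\R\frac{f(y)}{x-y}\,dy,\qquad \cS f=x\,\cC(f/y)=\cC f+\frac1{\pi i}\int_\R f\frac{dy}y .
\end{equation}
The last equality holds when the integral converges. For real $f$, the functions $\Re\cC f$ and $\Re\cS f$ equal the Poisson extension of $f$. By the weighted inequality for the Hilbert transform \cite[Ch.~VI]{Ga}, $\cC$ is bounded on $L^2_\sigma(\R)$ for $-1<\sigma<0$. Hence $\cS$ is bounded on $L^2_\sigma(\R)$ for $0<\sigma<1$.

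\section{Self-similar solutions -- Proof of Theorem \ref{main}}\label{sec:fix}

\subsection{Reformulation of the profile equations}

On $I_0$, we use the spaces
\[
\cT=\C x\oplus L^2_{6/5}(I_0),\qquad \cR=\{Jf_1+f_2:\ f_1\in\cT,\ f_2\in L^2_{8/5}(I_0)\}.
\]
The norm of $\cR$ is the infimum of $\|f_1\|_\cT+\|f_2\|_{L^2_{8/5}}$ over all such decompositions. By Hardy's inequality, $\cR\subset\cT$ and $|Jf|\lesssim|x|\|f\|_\cT$.

Let $X$ consist of those $a\in H^1_{loc}(\R\setminus\{0\})$ which have the form
\[
a=a_\infty+d\,(ix)^{\mu-1}+b\quad\text{on }I_\infty,\qquad a_\infty\in\R,\quad d\in\C,
\]
with
\[
\|a\|_X:=\|a\|_{(L^2_{2/5}\cap L^\infty_{2/5})(I_0)}+\|Da+ia\|_\cT+|a_\infty|+|d|+\|(b,xb')\|_{L^2_{-3/4}(I_\infty)}<\infty .
\]
Since $|b|\lesssim|x|^{-3/4}\|a\|_X$, the numbers $a_\infty$ and $d$ are determined by $a$. Let $Y$ consist of the locally Lipschitz functions $h$ on $\R\setminus\{0\}$ with
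\[
\|h\|_Y:=\|h\|_\cR+\|h\|_{L^\infty_1(I_0)}+\|xh'\|_{L^\infty_{2/5}(I_0)}+\|(xh',\Im h)\|_{L^\infty(I_\infty)}<\infty .
\]
These are real Banach spaces. Their elements are not required to be holomorphic: holomorphy will follow from the equations.

Let $T(a)=a+a^2+\dots$ be the inverse of $V\mapsto Ve^{-V}$ near $0$. To a small pair $(a,h)\in X\times Y$ we associate
\begin{gather*}
V=T(a),\qquad V_\infty=T(a_\infty),\qquad \tilde V=V-V_\infty,\qquad w=Ja+h,\qquad q=\frac{\tilde V(1-e^{-\bar w})}{1-V},\\
K=i\cS[\arg(1+q)],\qquad K_\infty=\frac1\pi\int_\R\arg(1+q)\frac{dy}y,\qquad m=\frac{e^{-K}}{|1-V|^2},\qquad m_\infty=\frac{e^{-K_\infty}}{(1-V_\infty)^2}.
\end{gather*}
We then define
\begin{align}
\cF&=\Re\left\{\frac{e^{i\Im w}}{1-V}\left[(1+\bar q)(DV+x\tilde V)+im-\mu\frac m{m_\infty}x\tilde V\right]\right\},\label{F}\\
\cL a&=Da+(1-\mu)x(a-a_\infty)+ia+iJa,\notag
\end{align}
and the nonlinear terms
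\[
\cG=\cF-\Re\cL a,\qquad N=-\cS\cG,\qquad h^*=J\Big[\frac{e^{-K}}{1-V}-1-a\Big].
\]
The following bounds, proved in Section \ref{sec:NL}, show in particular that all of these objects are well defined.

\begin{theorem}[Nonlinear estimates]\label{NL}
For each $C_1\ge1$ there is $C_2$ such that the following holds for small $\eps$, with implicit constants depending only on $C_1$. If $(a,h)$ belongs to
\[
\mathfrak B=\{\|a\|_X\le C_1\eps,\ \|h\|_Y\le C_2\eps^2\},
\]
then:
\begin{enumerate}
\item[(a)] $|q|\lesssim\eps^2\min(|x|,|x|^{-9/20})$, the function $K$ is bounded in $H^1_{loc}(\R\setminus\{0\})$, and
\[
|K|\lesssim\eps^2|x|^{2/3}\ \text{ on }I_0,\qquad |K_\infty|+|x|^{2/5}|K-K_\infty|\lesssim\eps^2\ \text{ on }I_\infty .
\]
\item[(b)] $\|h^*\|_Y\le C_2\eps^2$.
\item[(c)] $\cG$ and $N$ are $O(\eps^2)$ in $L^2_{1/4}(\R)\cap L^2_{1/2}(\R)$. On $I_0$, for some $\kappa\in\C$,
\[
N=-i\chi|a|^2a+\kappa\chi xa+R,\qquad|\kappa|\lesssim\eps,\quad\|R\|_\cR\lesssim\eps^2 .
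\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{reform}
Suppose that $(a,h)\in\mathfrak B$ satisfies
\begin{equation}\label{system}
\cL a=N,\qquad h=h^*,\qquad \nu(1-V_\infty)=e^{-K_\infty}.
\end{equation}
Then \eqref{prof} holds almost everywhere for
\begin{equation}\label{zu}
z=xe^w,\qquad u=\beta x\tilde V,\qquad g=\beta^2,\qquad\text{where }\beta=\frac\lambda{1-V_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
The equation $h=h^*$ and the identity $\lambda-\beta\tilde V=\beta(1-V)$ give, respectively,
\begin{equation}\label{zprime}
z'=e^w(1+xw')=\frac{e^{w-K}}{1-V},\qquad \lambda z-\bar u=\beta xe^w(1-\bar V)(1+\bar q).
\end{equation}
Hence $(\lambda z-\bar u)/z'=\beta x|1-V|^2e^K(1+\bar q)$. This is real, because $\Im K=\arg(1+q)$.

The third equation in \eqref{system} gives $\mu/m_\infty=(\alpha-1)(1-V_\infty)=(\lambda-1)/\beta$. By \eqref{zprime}, the second expression in \eqref{prof} is therefore equal to $\beta^2|e^w||1-V|^2\cF$. The real part of $\cL a=N$ says that $\cF=0$.
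\end{proof}

\subsection{The fixed-point argument}

The nonlocal operator $\cL$ can be reduced to a first-order differential operator. Put
\[
\omega=1+i\mu x,\qquad L=D+i\omega,\qquad B[a]=\omega a+Ja-i\mu a_\infty x .
\]
Since $D(\omega a+Ja)=\omega(Da+xa)$, we have
\begin{equation}\label{conj}
LB[a]=\omega\cL a+a_\infty x .
\end{equation}
Conversely, $a$ is recovered from $B=B[a]$ and $a_\infty$ by
\begin{equation}\label{inv}
a=a_\infty\Big(1-\frac{\log\omega}{i\mu x}\Big)+\frac B\omega-\frac1x\int_0^x\frac B{\omega^2}\,dy .
\end{equation}
Indeed, the equation $\omega a+Ja=A$ is solved by $Ja=\frac\omega x\int_0^xA\omega^{-2}dy$.

\begin{prop}\label{fixed}
For a suitable absolute constant $C_1$ and small $\eps$, there exists $(a,h)\in\mathfrak B$ satisfying \eqref{system} and
\begin{equation}\label{ad}
a_\infty=\nu-1+O(\eps^2),\qquad d=-\delta(1+O(\eps)).
\end{equation}
If $\delta\ne0$, then moreover
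\begin{equation}\label{tune}
\|\tilde V\|_{L^2(\R)}^2=2\pi,\qquad \frac d{|d|}=-\frac\delta{|\delta|}e^{-i\theta},\qquad\text{where }\theta:=\frac12\int_\R\Im\frac{e^{-K}}{1-V}\,\frac{dx}{|x|}.
\end{equation}
If $\delta\in\R$, one may take $a(-x)=\overline{a(x)}$ and $h(-x)=\overline{h(x)}$.
\end{prop}

\begin{proof}
We define a map $(a,h)\mapsto(a^*,h^*)$ on $\mathfrak B$. The function $h^*$ was given above.

\emph{Step 1. The parameters at infinity.} Let $a_\infty^*=T^{-1}(1-e^{-K_\infty}/\nu)$. This number is real and equal to $\nu-1+O(\eps^2)$. If $\delta=0$, let $d^*=0$. Otherwise $\mu<\frac12$, and we set
\begin{equation}\label{dstar}
d^*=-\frac\delta{|\delta|}e^{-i\theta}\left[|d|+\frac{\sqrt{1/2-\mu}}{T'(a_\infty)}\Big(\sqrt{2\pi}-\|\tilde V\|_{L^2(\R)}\Big)\right].
\end{equation}
By Theorem \ref{NL}(a), $\theta=O(\eps)$. Also, $\tilde V-T'(a_\infty)d(ix)^{\mu-1}\mathbf 1_{I_\infty}$ is $O(\eps)$ in $L^2(\R)$, so
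\[
\|\tilde V\|_{L^2(\R)}=\frac{T'(a_\infty)|d|}{\sqrt{1/2-\mu}}+O(\eps).
\]
As $\cos\pi\mu=\frac12|\delta|^2$, the bracket in \eqref{dstar} is $\sqrt{1/2-\mu}\,(\sqrt{2\pi}+O(\eps))=|\delta|(1+O(\eps))$. In particular it is positive. Hence $d^*=-\delta(1+O(\eps))$, and the equation $d^*=d$ implies \eqref{tune}.

\emph{Step 2. Definition of $a^*$.} Let $W=\chi|a|^2$ and $F=\omega N+a_\infty^*x+iWB[a]$. The functions
\[
E_0=(ix)^\mu e^{i/x},\qquad E=E_0\exp\Big(i\int_x^{\pm\infty}W\frac{dy}{y^2}\Big)
\]
satisfy $LE_0=0$ and $(L+iW)E=0$. Since $W$ is real, $|E|=|x|^\mu$. We solve $(L+iW)B^*=F$ by
\begin{equation}\label{Bstar}
B^*=E\Big(\mu d^*-\int_x^{\pm\infty}\frac F{y^2E}\,dy\Big),
\end{equation}
and we define $a^*$ by inserting $B^*$ and $a_\infty^*$ in \eqref{inv}.

On $I_0$ we have $|Ja|\lesssim\eps|x|$ (see \eqref{Ja}), so $|B[a]-a|\lesssim\eps|x|$. Both $W(B[a]-a)$ and $xN$ are thus $O(\eps^2)$ in $L^2_{8/5}(I_0)$. By Theorem \ref{NL}(c), the cubic terms in $F$ cancel, and on $I_0$
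\begin{equation}\label{Fexp}
F=a^*_\infty x+\kappa\chi xa+Jf_1+f_2,\qquad\|f_1\|_\cT+\|f_2\|_{L^2_{8/5}}\lesssim\eps^2 .
\end{equation}
To remove the non-oscillating terms, let $f=\chi(a_\infty^*x+Jf_1)$ and $\tilde B=B^*+if$. Then $(L+iW)\tilde B=F-f+i(D-\mu x+iW)f$. Since $DJf_1=xf_1$, this can be written as
\begin{equation}\label{Btilde}
(L+iW)\tilde B=\tilde F:=a_\infty^*F_0+\kappa\chi xa+R_1,\qquad F_0=x+iL(\chi x),
\end{equation}
where
\begin{equation}\label{R1}
|F_0|\lesssim\min(x^2,|x|),\qquad\|R_1\|_{L^2_{8/5}(I_0)}+\|R_1\|_{L^2_{5/4}(I_\infty)}\lesssim\eps^2 .
\end{equation}
As $f$ has bounded support, \eqref{Bstar} also holds with $(\tilde B,\tilde F)$ in place of $(B^*,F)$.

\emph{Step 3. Invariance of $\mathfrak B$.} For $\eps$ small in terms of $C_1$, each $O(\eps^2)$ quantity above is at most $\eps$. Likewise $W\le|x|^{4/5}$ and $|d^*|+|a_\infty^*|\le2\eps$. The constants in this step are therefore independent of $C_1$.

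The function $\tilde F/x$ is $O(\eps)$ in $L^2_{2/5}(\R)$ and in $L^2_{1/4}(I_\infty)$. Since $\mu\ge\frac9{20}$, Hardy's inequality gives
\[
B^*=O(\eps)\ \text{ in }(L^2_{2/5}\cap L^\infty_{2/5})(I_0),\qquad B^*-\mu d^*(ix)^\mu=O(\eps)\ \text{ in }(L^2_{1/4}\cap L^\infty_{1/4})(I_\infty).
\]
The equation for $B^*$ and \eqref{Fexp} then give
\begin{align*}
(D+i)B^*&=F+(\mu x-iW)B^*=O(\eps)\ \text{ in }\cT,\\
(x\partial_x-\mu)B^*&=(F-iB^*)/x=O(\eps)\ \text{ in }L^2_{1/4}(I_\infty).
\end{align*}

We now examine the three terms of \eqref{inv}. The first is smooth, vanishes at $0$, and equals $a_\infty^*(1+O(|x|^{-1}\log|x|))$ at infinity. It is $O(\eps)$ in $X$. By the bounds just obtained, the second term is $O(\eps)$ in $X$, with leading part $d^*(ix)^{\mu-1}$ at infinity.

For the third term, let $\hat B=B^*/\omega^2$ and $Q=x^{-1}\int_0^x\hat B$. On $I_\infty$, we have $|Q|+|xQ'|\lesssim\eps/|x|$. On $I_0$, $Q$ is $O(\eps)$ in $L^2_{2/5}\cap L^\infty_{2/5}$, and
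\[
DQ=x(\hat B-Q),\qquad iQ=\frac1x\int_0^x\big((D+i)\hat B+2y\hat B\big)dy-x\hat B
\]
are both $O(\eps)$ in $\cT$. Hence $\|a^*\|_X\le C_0\eps$ with $C_0$ absolute, and the parameters of $a^*$ at infinity are $a_\infty^*$ and $d^*$. We take $C_1=\max(C_0,1)$. By Theorem \ref{NL}(b), $\mathfrak B$ is mapped into itself.

\emph{Step 4. Continuity and conclusion.} Give $\mathfrak B$ the topology of locally uniform convergence on $\R\setminus\{0\}$. The set $\mathfrak B$ is convex. It is compact, by the Arzel\`a--Ascoli theorem and weak compactness in the weighted $L^2$ spaces.

Suppose that $(a_j,h_j)\to(a,h)$. The uniform bound on $b$ shows that the parameters $a_\infty$ and $d$ converge. By dominated convergence, $w_j\to w$ locally uniformly, $\arg(1+q_j)\to\arg(1+q)$ in $L^2_{1/2}(\R)$, and $K_\infty$ converges. Thus $K_j\to K$ in $L^2_{loc}$, and locally uniformly by the $H^1_{loc}$ bound. Dominated convergence also applies to $\theta$, to $h^*(x)$ and, if $\delta\ne0$, to $\|\tilde V\|_{L^2}$.

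The function $\cG_j$ is affine in $Da_j$, with locally uniformly convergent coefficients. Hence $\cG_j\to\cG$ and $N_j\to N$ weakly in $L^2_{1/4}(\R)$. By \eqref{Bstar} and \eqref{inv}, $a_j^*\to a^*$ pointwise. Since $\mathfrak B$ is compact, the map is continuous.

The Schauder--Tychonoff theorem provides a fixed point. There $B^*=B[a]$, so the terms containing $W$ cancel and
\begin{equation}\label{LB}
LB[a]=\omega N+a_\infty x .
\end{equation}
By \eqref{conj}, this is $\cL a=N$. The remaining equations, as well as \eqref{ad}, follow from $h=h^*$ and Step 1.

Finally, let $\delta\in\R$ and let $a,h$ have the symmetry $f(-x)=\overline{f(x)}$. Then $w,q,K,E,iN$ and $iF$ have it too, $\theta=0$, and $d^*$ is real. So $a^*$ and $h^*$ are symmetric, and we may restrict the map to the symmetric part of $\mathfrak B$.
\end{proof}

\subsection{Return to the physical variables}

We use the Smirnov class $\mathcal N^+$ of $\C_-$, see \cite[Ch.~II]{Ga}. It is an algebra which contains the Hardy spaces and all real powers of $ix$ and $1+ix$. If a function in $\mathcal N^+$ has boundary values in $L^2$, or in $L^\infty$, then it belongs to $H^2$, or to $H^\infty$. In particular, a bound $|f|\le M|x|^\sigma|1+ix|^{\sigma'}$ for $f\in\mathcal N^+$ extends from $\R$ to $\C_-$.

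\begin{proof}[Proof of Theorem \ref{main}]
Take $(a,h)$ from Proposition \ref{fixed} and $z,u,g$ from \eqref{zu}.

\emph{Step 1. Holomorphy.} The space $\mathcal H=(ix)^{3/4}H^2$ is closed in $L^2_{1/4}(\R)$. It is invariant under dilations and under multiplication by $e^{ic/x}$, $c\ge0$. By Theorem \ref{NL}(c), $N\in xH^2\cap L^2_{1/4}(\R)$, so $N\in\mathcal H$. Integrate \eqref{LB} from infinity and substitute $y=\tau x$:
\[
B[a]=\mu dE_0-\int_1^\infty e^{i(1-1/\tau)/x}\Big(a_\infty+i\mu N(\tau x)+\frac{N(\tau x)}{\tau x}\Big)\frac{d\tau}{\tau^{1+\mu}} .
\]
We have $\|N(\tau\cdot)\|_{\mathcal H}=\tau^{1/4}\|N\|_{\mathcal H}$ and $\mu>\frac14$. The three integrals therefore define elements of $H^\infty$, $\mathcal H$ and $x^{-1}\mathcal H$. So $B[a]/\omega\in\mathcal N^+$. Also $K\in xH^2\subset\mathcal N^+$.

Both functions are continuous on $\R\cup\{\infty\}$. They are thus bounded and holomorphic in $\C_-$, and continuous up to the boundary. By \eqref{inv} and \eqref{zprime}, the same is true of $a$, $V$ and $xw'$, all of which are $O(\eps)$. The boundary estimates extend to $\overline{\C_-}$ and give
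\[
|xw'|\lesssim\eps|x|^{2/5},\quad |w|\lesssim\eps|x|\quad(|x|\le1),\qquad |xw'-(\nu-1)|\lesssim\eps|x|^{-2/5}\quad(|x|\ge1).
\]
It follows that $w=(\nu-1)\log(ix)+w_\infty+O(\eps|x|^{-2/5})$ for $|x|\ge1$, with $w_\infty=O(\eps)$. Averaging the limits of $\Im w$ at $\pm\infty$ shows that $\Im w_\infty=\theta$. In the same way, $\tilde V-T'(a_\infty)d(1+ix)^{\mu-1}=O(|x|^{-3/4})$. Hence, as $x\to\infty$ in $\overline{\C_-}$,
\begin{equation}\label{far}
ie^{-i\theta}z=e^{\Re w_\infty}(ix)^\nu(1+o(1)),\qquad -ie^{i\theta}u=-e^{i\theta}\beta T'(a_\infty)d\,(ix)^\mu+O(|x|^{1/4}).
\end{equation}

\emph{Step 2. The surface.} By \eqref{zprime}, $z'$ is continuous and nonzero on $\overline{\C_-}$, with $\arg z'=O(\eps)$. Thus $\Re z'>0$, so $z$ is injective. It is proper by \eqref{far}, so it maps $\C_-$ onto the region below a $C^1$ graph of slope $O(\eps)$. On $\R$, the tangent angle is
\begin{equation}\label{angle}
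\arg z'=\Im w-\arg(1+q)-\arg(1-V),
\end{equation}
a smooth function of $(a,w)$. The bound $|w'|\lesssim|x|^{-3/5}$ makes $w$ H\"older continuous of order $\frac25$ near $0$. On unit intervals in $s$, the $H^1$ norm of $a$ is $O(|s|^{-2/5})$, because $Da+ia\in\cT$. For $x,x'\in I_0$ with $|x-x'|\le|x|/2$, this gives
\[
|a(x)-a(x')|\lesssim|x|^{2/5}\min\big(1,|x-x'|^{1/2}/|x|\big)\le|x-x'|^{1/5}.
\]
For other pairs, the bound $|a|\lesssim|x|^{2/5}$ suffices. So the graph is $C^{1,1/5}_{loc}$.

On $\R\setminus\{0\}$, the functions $u$ and $z'$ lie in $H^1_{loc}\subset C^{0,1/2}_{loc}$, and $\Lambda=(\lambda z-\bar u)/z'$ is real and nonzero. By Lemma \ref{reform},
\[
\Re(z'u')=\Lambda^{-1}\Re\big[((\lambda-1)u-ig)z'\big],\qquad \arg z'=\arg(\lambda z-\bar u)\mod\pi .
\]
Suppose that $u,z'\in C^{j,1/2}_{loc}$. Since $u$ is the Poisson integral of its trace, the holomorphic function $z'u'$ attains its boundary values in $L^2_{loc}$. The first identity and local Schauder estimates then give $z'u'\in C^{j,1/2}_{loc}$, so $u\in C^{j+1,1/2}_{loc}$. The second identity now gives $z'\in C^{j+1,1/2}_{loc}$. By induction, $z$ and $u$ are smooth on $\overline{\C_-}\setminus\{0\}$.

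\emph{Step 3. The pressure.} Define $\Omega,U,P$ by \eqref{conf} and \eqref{bern}. By \eqref{prof} and continuity at $0$, $P=0$ on $\R$. Hence \eqref{ss} solves \eqref{WW}. Moreover $\overline{U(Z_0)}=\lambda Z_0$, so $t^\lambda Z_0$ is a trajectory.

The function $(\cP+igx)/x^2$ is bounded and holomorphic, and it tends to $0$ at infinity. Its real part on $\R$ is $-|u|^2/(2x^2)$, so it equals $-\frac12\cC(|u|^2/y^2)$. By \eqref{cauchy},
\[
\cP=-ig_\infty x-\tfrac12\cS(|u|^2),\qquad g_\infty=g-\frac1{2\pi}\int_\R\frac{|u|^2}{y^2}dy=\beta^2\Big(1-\frac{\|\tilde V\|^2_{L^2}}{2\pi}\Big).
\]
If $\delta\ne0$, then $g_\infty=0$ by \eqref{tune}, and $u$ is not constant. If $\delta=0$, then $d=0$ and $g_\infty=4+O(\eps)$. Using again that $u$ is the Poisson integral of its trace,
\begin{equation}\label{press}
P=g_\infty|\Im x|+\tfrac12\big(\Re\cS(|u|^2)-|u|^2\big)=|\Im x|\left(g_\infty+\frac1{2\pi}\int_\R\frac{|u(y)-u(x)|^2}{|y-x|^2}dy\right).
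\end{equation}
This is an interior form of Wu's formula for the Taylor coefficient \cite{Wu97}. The last factor is positive on $\overline{\C_-}$, and it is lower semicontinuous by Fatou's lemma. It is thus bounded below on compact sets. As $z'$ is locally bounded, (ii) follows.

\emph{Step 4. The initial data.} Rotate the solution by $(Z,U)\mapsto(ie^{-i\theta}Z,-ie^{i\theta}U)$. By \eqref{far}, $Z\sim e^{\Re w_\infty}(ix)^\nu$, and so $\arg Z\to\pm\Theta/2$ as $x\to\pm\infty$.

Let $\delta\ne0$. By \eqref{far}, \eqref{tune} and \eqref{ad}, $U\sim\varrho\,\delta Z^{\alpha-1}$ for a real number $\varrho=2+O(\eps)$. On $\R$, the function $|u|^2$ is a constant multiple of $|y|^{2\mu}$, up to an error $O(1+|y|^{3/4})$. The Poisson extension of this error is $O(1+|x|^{3/4})$. That of $|y|^{2\mu}$ is $\Re(ix)^{2\mu}/\cos\pi\mu$. Since $2\mu>\frac34$, \eqref{press} gives
\begin{equation}\label{UP}
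U=\varrho\,\delta Z^{\alpha-1}+o(|Z|^{\alpha-1}),\qquad P=\varrho^2p_0(Z)+o(|Z|^{2\alpha-2}).
\end{equation}
If $\delta=0$, then $u=O(|x|^{1/4})$ and $P=g_\infty\Re(ix)+O(|x|^{1/2})$. As $2\alpha-2=1/\nu$, \eqref{UP} holds again with some $\varrho=2+O(\eps)$.

The dilation $(Z,U,P)\mapsto(kZ,kU,k^2P)$ preserves the equations and multiplies $\varrho$ by $k^{2-\alpha}$. We choose
\begin{equation}\label{k}
k=\varrho^{-\lambda}=\tfrac14+O(\eps)
\end{equation}
and obtain (iii). Assertion (iv) follows from the symmetry in Proposition \ref{fixed}.
\end{proof}

\section{Asymptotics of the profile -- Proof of Theorem \ref{asym}}\label{sec:asym}

\emph{Step 1. The oscillating term.} At the fixed point, $a=\tilde B+O(\eps|x|)$ on $I_0$. Thus \eqref{Btilde} becomes
\[
(L+iW-\kappa\chi x)\tilde B=a_\infty F_0+R_2,
\]
where $R_2$ obeys the bound \eqref{R1}. The homogeneous equation has the solution
\[
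\tilde E=(ix)^\mu\exp\Big(\frac ix+i\int_x^{\pm\infty}\chi|a|^2\frac{dy}{y^2}-\kappa\int_x^{\pm\infty}\chi\frac{dy}y\Big).
\]
Let $\gamma=\mu+\Re\kappa=\frac12+O(\eps)$. For $|x|\le\frac14$ we have $|\tilde E|=c|x|^\gamma$, with a constant $c=1+O(\eps)$, and the phase of $\tilde E$ is $1/x+O(|x|^{-1/5})$. Since $\gamma<\frac35$, the bound \eqref{R1} and the Cauchy--Schwarz inequality show that
\[
C_\pm=\mu d-\int_0^{\pm\infty}\frac{a_\infty F_0+R_2}{y^2\tilde E}\,dy
\]
converges absolutely. They also show that the part of the integral between $0$ and $x$ is $O(\eps|x|^{3/5-\gamma})$. By variation of constants,
\begin{equation}\label{aexp}
a=C_\pm\tilde E+O(\eps|x|^{3/5})\qquad\text{as }x\to0^\pm .
\end{equation}

\emph{Step 2. The amplitudes.} The contribution of $R_2$ to $C_\pm$ is $O(\eps^2)$. Next, $\tilde E=E_0$ on $I_\infty$, and $|E_0/\tilde E-1|\lesssim\eps|x|^{-1/4}$ on $I_0$. Since $F_0/(y^2E_0)=O(|y|^{-1/2})$ on $I_0$, replacing $\tilde E$ by $E_0$ in the remaining term costs $O(\eps^2)$. Finally, $L(\chi y)/(y^2E_0)=(\chi y/E_0)'$ has integral zero. Therefore
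\[
\int_0^{\pm\infty}\frac{F_0}{y^2E_0}dy=e^{\mp i\pi\mu/2}\int_0^\infty s^{\mu-1}e^{\mp is}ds=e^{\mp i\pi\mu}\Gamma(\mu)=\mp i\sqrt\pi+O(\eps^2).
\]
Together with \eqref{ad}, this yields
\[
C_\pm=-\frac12\Big(\delta\mp\frac{2i}{\sqrt\pi}(\Theta-\pi)\Big)+O(\eps^2).
\]

\emph{Step 3. Conclusion.} By \eqref{angle}, the tangent angle is $\Im a+O(|x|^{4/5})$. After the dilation \eqref{k}, the distance to $Z_0$ is $r=k|x|(1+O(|x|))$. Hence \eqref{aexp} gives the stated expansion, with $A_\pm=ck^{-\gamma}|C_\pm|$. For $x<0$, the sign of the phase is changed by using $\sin(-\psi)=\sin(\psi+\pi)$.

The triangle inequality gives $A_++A_-\gtrsim\eps$. On a branch with nonzero amplitude, $\vartheta_\pm$ performs $\gtrsim1/r$ oscillations of size $\sim r^\gamma$ between the distances $r$ and $2r$. At least one of them takes place over a length $O(r^2)$. This proves the last assertions. \qed

\section{Estimates for the Cauchy integral}\label{sec:cauchy}

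The operators $\cC$ and $\cS$ commute with dilations, and hence with $x\partial_x$. In the variable $s=1/x$, the space $L^2_{1/2}(\R)$ is $L^2(ds)$, and $\Pi=\frac12\cS$ is the orthogonal projection onto nonnegative frequencies. In particular, $\cS$ also commutes with $D$.

\begin{lemma}\label{S1}
Let $\mathcal Z$ be $\cT$ or $\cR$. Then $\|\cS f\|_{\mathcal Z}\lesssim\|f\|_{\mathcal Z}+\|f\|_{L^2_{1/2}(I_\infty)}$.
\end{lemma}

\begin{proof}
If $f$ is supported in $\{|x|\ge2\}$, then $\cS f$ is holomorphic in $\{|x|<2\}$ and vanishes at $0$. The function $\cS(\chi x)=x\,\cC\chi$ is smooth and also vanishes at $0$. In both cases the result is $cx+O(x^2)$ on $I_0$, with the required bound.

If $f\in L^2_\sigma(\R)$ with $1<\sigma<2$, and $f$ is supported in $\{|x|\le2\}$, then \eqref{cauchy} gives
\[
\cS f=x^2\,\cC(f/y^2)-\frac x{\pi i}\int_\R\frac f{y^2}dy\ \in\ L^2_\sigma(\R)+\C x .
\]
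Taking $\sigma=\frac65$ proves the claim for $\cT$. Taking $\sigma=\frac85$ reduces the claim for $\cR$ to the case $f=\chi Jf_1$ with $f_1\in\cT$. In that case $f$ and $xf'$ belong to $\cT$. Hence so do $\cS f$ and $x(\cS f)'=\cS(xf')$, and $\cS f=J\cS(xf')\in\cR$.
\end{proof}

The next lemma says that a function which oscillates like $e^{i/x}$ is almost holomorphic.

\begin{lemma}\label{S2}
If $G\in H^1(ds)$ is supported in $\{|x|\le1\}$, then
\[
\|\cS(\Re G)-G\|_\cR\lesssim\|(D+i)G\|_{L^2_{8/5}(I_0)} .
\]
\end{lemma}

\begin{proof}
We have $\cS(\Re G)-G=-2i\Im\big((1-\Pi)G\big)$. If $\eta$ is the frequency dual to $s$, the symbol of $D+i$ is $i(1-\eta)$. Take a smooth function $\phi$ which equals $1$ on $(-\infty,0]$ and $0$ on $[\frac12,\infty)$. Let $\Phi$ be the multiplier with symbol $\phi(\eta)/(i(1-\eta))$. Then
\[
(1-\Pi)G=(1-\Pi)\Phi(D+i)G .
\]
The symbol of $\Phi$ is bounded together with all its derivatives. Hence $\Phi$ is bounded on
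\[
L^2\big((1+|s|)^{11/5}ds\big)=L^2_{8/5}(I_0)\oplus L^2_{1/2}(I_\infty).
\]
The claim now follows from Lemma \ref{S1}.
\end{proof}

\begin{lemma}\label{S3}
Let $f\in H^1_{loc}(\R\setminus\{0\})$ satisfy $\|(f,Df)\|_\cT+\|(f,xf')\|_{L^2_{-2/5}(I_\infty)}\le1$. Then $\cS f$ is bounded in $H^1_{loc}(\R\setminus\{0\})$, and
\[
\int_\R|f|\frac{dy}{|y|}\lesssim1,\qquad|\cS f|\lesssim|x|^{2/3}\ \text{ on }I_0,\qquad|\cC f|\lesssim|x|^{-2/5}\ \text{ on }I_\infty .
\]
\end{lemma}

\begin{proof}
The first inequality follows from Cauchy--Schwarz. The function $\cS(\chi f)$ is $O(1)$ in $H^1(ds)$. By Lemma \ref{S1}, both $\cS(\chi f)$ and $D\cS(\chi f)$ are $O(1)$ in $\cT$. Their $L^2(ds)$ norms on a unit interval at distance $|s|\ge1$ from the origin are thus $O(|s|^{-7/10})$. Hence $|\cS(\chi f)|\lesssim|x|^{7/10}$ on $I_0$. On $I_\infty$, we have directly $|\cC(\chi f)|\lesssim1/|x|$.

The function $f_\infty=(1-\chi)f$ and its derivative $xf_\infty'$ are $O(1)$ in $L^2_{-2/5}(\R)$. So are $\cC f_\infty$ and $x(\cC f_\infty)'$, and therefore $|\cC f_\infty|\lesssim|x|^{-2/5}$. Finally, $\cS f_\infty$ is holomorphic in $\{|x|<\frac14\}$ and vanishes at $0$. Hence $|\cS f_\infty|\lesssim|x|$ on $I_0$.
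\end{proof}

\section{Nonlinear estimates -- Proof of Theorem \ref{NL}}\label{sec:NL}

Fix $a$ with $\|a\|_X\le C_1\eps$ and write $\rho=Da+ia$, so that $\|\rho\|_\cT\lesssim\eps$. Until $C_2$ is chosen, we assume only that $\|h\|_Y\le\eps$.

\subsection{Expansions near the origin}

For functions on $I_0$, we write
\begin{align*}
f\in\cE(M)\quad&\text{if}\quad f=c_1xa+c_2x\bar a+R,&&\eps(|c_1|+|c_2|)+\|R\|_\cR\lesssim M,\\
n\in\cM\quad&\text{if}\quad n=c_0+c_1a+c_2\bar a+O(\eps|x|^{2/3}),&&|c_0|\lesssim\eps,\quad|c_1|+|c_2|\lesssim1 .
\end{align*}
Both classes are stable under conjugation. Elements of $\cE(M)$ are $O(M)$ in $\cT$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] If $f\in\cE(M)$ and $n\in\cM$, then $nf\in\cE(\eps M)$.
\item[(b)] Let $f$ be real, with $f\in\cE(M)$ and $\|f\|_{L^2_{1/2}(I_\infty)}\lesssim M$. Then $\|\cS f-c\chi xa\|_\cR\lesssim M$ for some $c$ with $\eps|c|\lesssim M$.
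\item[(c)] $\|\cS\Re(i\chi|a|^2a)-i\chi|a|^2a\|_\cR\lesssim\eps^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $c_0f\in\cE(\eps M)$. Write $f=cx+f_0$ with $|c|+\|f_0\|_{L^2_{6/5}}\lesssim M$. Since $|n-c_0|\lesssim\eps|x|^{2/5}$, the term $(n-c_0)f_0$ is $O(\eps M)$ in $L^2_{8/5}$. What remains is $cx(c_1a+c_2\bar a)+O(\eps M|x|^{5/3})$, and $|x|^{5/3}\in L^2_{8/5}(I_0)$.

(b) Write $f=\Re(c\chi xa)+R$. We apply Lemma \ref{S1} to $R$ and Lemma \ref{S2} to $G=c\chi xa$. The latter applies because $(D+i)(xa)=x^2a+x\rho$ is $O(\eps)$ in $L^2_{8/5}(I_0)$.

(c) This follows from Lemma \ref{S2}, since $(D+i)(|a|^2a)=2|a|^2\rho+a^2\bar\rho$ is $O(\eps^3)$ in $L^2_{8/5}(I_0)$.
\end{proof}

\subsection{Bounds for $K$ and $h^*$}

Integration by parts gives $JDf=xf-J(xf)$. Applied to $a$ and $a^2$, it yields
\begin{equation}\label{Ja}
iJa=J(\rho+xa)-xa,\qquad 2iJ(a^2)=J(2a\rho+xa^2)-xa^2 .
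\end{equation}
From the first identity, and from $a_\infty\in\R$, we obtain
\begin{equation}\label{w}
\begin{aligned}
&w\in\cE(\eps),\quad|w|\lesssim\eps|x|,\quad|Dw|\lesssim\eps|x|^{7/5}&&\text{on }I_0,\\
&|xw'|+|\Im w|\lesssim\eps,\quad|w|\lesssim\eps(1+\log|x|)&&\text{on }I_\infty .
\end{aligned}
\end{equation}

On $I_0$, both $q$ and $\log(1+q)$ have the form $n\bar w$, where $n$ is a smooth function of $(a,a_\infty,w)$ which vanishes at the origin. By Taylor's formula, $n\in\cM$. Thus $\varphi=\arg(1+q)$ belongs to $\cE(\eps^2)$, and $|q|\lesssim\eps^2|x|$. Moreover, $|D\varphi|\lesssim\eps|Dw|+|w||Da|$, so $D\varphi$ is $O(\eps^2)$ in $L^2_{6/5}(I_0)$.

On $I_\infty$, we have $|\tilde V|\lesssim\eps|x|^{-1/2}$ and $|xV'|\lesssim\eps|x|^{-1/2}+|xb'|$. For small $\eps$, \eqref{w} gives
\[
|1-e^{-\bar w}|+|x(e^{-\bar w})'|\lesssim\eps|x|^{1/20}.
\]
Hence $|q|\lesssim\eps^2|x|^{-9/20}$, and $\varphi,x\varphi'$ are $O(\eps^2)$ in $L^2_{-2/5}(I_\infty)$. Lemma \ref{S3} now proves Theorem \ref{NL}(a), while Lemma \ref{alg}(b) gives
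\begin{equation}\label{KE}
K\in\cE(\eps^2).
\end{equation}
Since $|K|\lesssim\eps^2|x|^{2/3}$, every smooth function of $(a,a_\infty,w,K,K_\infty)$ which vanishes at the origin belongs to $\cM$. From now on, $n$ denotes various functions of this kind.

Write $h^*=J\ell$, where $\ell=e^{-K}/(1-V)-1-a$. On $I_0$,
\[
\ell=2a^2+O(|a|^3)-(1+n)K .
\]
So $|\ell|\lesssim\eps^2|x|^{2/3}$, and $\|\ell-2a^2\|_\cT\lesssim\eps^2$ by \eqref{KE}. With the second identity in \eqref{Ja}, this gives $\|h^*\|_\cR\lesssim\eps^2$ and $|h^*|\lesssim\eps^2|x|$.

On $I_\infty$, we have $|\ell|\lesssim\eps^2$. As a function of $(a,K)$, $\ell$ is real at $(a_\infty,K_\infty)$, with $\partial_a\ell=O(\eps)$ and $\partial_K\ell=O(1)$. Hence $|\Im\ell|\lesssim\eps^2|x|^{-2/5}$, and so $|\Im h^*|\lesssim\eps^2$.

We conclude that $\|h^*\|_Y\le C_2\eps^2$, with $C_2$ depending only on $C_1$. This fixes $C_2$. We require $C_2\eps\le1$, and Theorem \ref{NL}(b) follows. From now on, $(a,h)\in\mathfrak B$.

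\subsection{Bounds for $\cG$ on $I_0$}

Split \eqref{F} as $\cF=\Re(G_0+G_1+G_2+G_3)$, where
\begin{align*}
G_0&=\frac{DV}{1-V}+\frac i{(1-V)|1-V|^2},&
G_1&=\big(e^{i\Im w}(1+\bar q)-1\big)\frac{DV}{1-V},\\
G_2&=\frac{i(e^{i\Im w-K}-1)}{(1-V)|1-V|^2},&
G_3&=\frac{e^{i\Im w}}{1-V}\Big(1+\bar q-\mu\frac m{m_\infty}\Big)x\tilde V .
\end{align*}

\noindent\textbf{The term $G_0$.} Let $\zeta=V/(1-V)$. The product $(1+\zeta)^2(1+\bar\zeta)$ differs from $\zeta+\zeta^2+|\zeta|^2\zeta$ by a real quantity. Also $\zeta+\zeta^2=V/(1-V)^2$ and, because $a=Ve^{-V}$, we have $(1-V)DV+iV=e^V\rho$. This gives the exact identity
\[
\Re G_0=\Re\Big(\frac{e^V}{(1-V)^2}\,\rho+i|\zeta|^2\zeta\Big).
\]
Here $e^V(1-V)^{-2}=1+3a+O(|a|^2)$ and $|\zeta|^2\zeta=|a|^2a+O(|a|^4)$. Since $\|\rho\|_\cT\lesssim\eps$, we have $a\rho\in\cE(\eps^2)$. The functions $|a|^2\rho$ and $|a|^4$ are $O(\eps^3)$ in $L^2_{8/5}$. Therefore
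\[
\Re G_0-\Re(\rho+i|a|^2a)\in\cE(\eps^2).
\]

\noindent\textbf{The term $G_1$.} By \eqref{w} and Lemma \ref{alg}(a), the factor $f=e^{i\Im w}(1+\bar q)-1$ belongs to $\cE(\eps)$, and $|f|\lesssim\eps|x|$. We have
\[
G_1=(1+n)f\rho-i(1+n)af .
\]
The first term is $O(\eps^2)$ in $L^2_{8/5}$. In the second, $(1+n)a\in\cM$. Hence $G_1\in\cE(\eps^2)$.

\smallskip
\noindent\textbf{The term $G_2$.} We have $G_2=(1+n)(-\Im w-iK)$. Since $K$ and $h$ belong to $\cE(\eps^2)$, it follows that $\Re G_2-\Re(iJa)\in\cE(\eps^2)$.

\smallskip
\noindent\textbf{The term $G_3$.} The quotient $\tilde V/(a-a_\infty)$ is an analytic function of $(a,a_\infty)$ which equals $1$ at the origin. Thus $G_3=(1-\mu+n)\,x(a-a_\infty)$. As $x(a-a_\infty)\in\cE(\eps)$, we get $G_3-(1-\mu)x(a-a_\infty)\in\cE(\eps^2)$.

\smallskip
The linear parts of these four terms add up to $\Re\cL a$. Consequently,
\begin{equation}\label{Gnear}
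\cG-\Re(i\chi|a|^2a)\in\cE(\eps^2).
\end{equation}

\subsection{Bounds for $\cG$ on $I_\infty$}

Both $Da$ and $x(a-a_\infty)$ are $O(\eps)$ in $L^2_{3/5}(I_\infty)$. The term $d(ix)^{\mu-1}$ cancels in the combination
\[
H:=Da+(1-\mu)x(a-a_\infty)=x\big(xb'+(1-\mu)b\big),
\]
which is therefore $O(\eps)$ in $L^2_{1/4}(I_\infty)$. Each of the functions
\[
q,\qquad \frac m{m_\infty}-1,\qquad T'(a)-T'(a_\infty),\qquad\frac{\tilde V}{a-a_\infty}-T'(a_\infty)
\]
is $O(\eps|x|^{-2/5})$. The square bracket in \eqref{F} thus equals $T'(a_\infty)H+im$, up to an error which is $O(\eps^2)$ in $L^2_{1/5}(I_\infty)$. By \eqref{w} and Theorem \ref{NL}(a), uniformly on $I_\infty$,
\[
\frac{T'(a_\infty)e^{i\Im w}}{1-V}=1+O(\eps),\qquad \Re\frac{ime^{i\Im w}}{1-V}=-\Im(a+w)+O(\eps^2).
\]
On the other hand, $\Re\cL a=\Re H-\Im(a+w)+\Im h$, and $|\Im h|\lesssim\eps^2$. Since bounded functions belong to $L^2_{1/4}(I_\infty)$, we obtain
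\begin{equation}\label{Gfar}
\|\cG\|_{L^2_{1/4}(I_\infty)}\lesssim\eps^2 .
\end{equation}

By \eqref{Gnear} and \eqref{Gfar}, $\cG$ is $O(\eps^2)$ in $L^2_{1/4}(\R)\cap L^2_{1/2}(\R)$, and hence so is $N=-\cS\cG$. The expansion of $N$ on $I_0$ follows from \eqref{Gnear}, \eqref{Gfar} and Lemma \ref{alg}(b),(c). This proves (c) and completes the proof of Theorem \ref{NL}. \qed

\end{document}
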